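# Exact power spectra of the constant-roll inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the constant-roll parameter $\eta_H$ is not small, the effect of $\epsilon_H$ on the primordial spectra has been treated either numerically or with the Bessel function approximation, which is unreliable in that regime. We solve the scalar and tensor mode equations without this approximation. For every nonzero $\eta_H<1$, the Bunch–Davies spectra are given for all wavenumbers and at all times during the expansion by a convergent series. Its coefficients are built from explicit nested sums of Gamma functions. Outside the horizon the series reduces to a finite sum, up to gradient terms. For the models with decreasing $\epsilon_H$, including ultra slow-roll inflation, the same sums give the late-time spectra to all orders in $\epsilon_H$. The first order is obtained in closed form and corrects the Bessel result: for $\eta_H=3$, the coefficient of $\epsilon_H$ in $n_s$ is $-135/2$ instead of $30/7$. We also find an exact duality between the two constant-roll models in which inflation ends.

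## 1 Introduction

Inflation is tested through the spectra of the scalar and tensor perturbations that it generates. These spectra are known exactly when the mode equation is a Bessel equation, as in power-law inflation [1]. In other models one often treats the order of the Bessel function as a constant fixed at horizon exit [2], although the error of this step is not controlled [3]. The Green's function method gives a systematic expansion [4, 5], which has been carried to third order [6] and recently to any finite order [7]. It assumes that all the slow-roll parameters are small.

This assumption fails in ultra slow-roll inflation [8, 9] and, more generally, in constant-roll inflation [10, 11], where $\eta_H$ is an arbitrary constant. The background is known exactly [11], and the spectra were first obtained for $\epsilon_H\to0$. Yi and Gong [12] included the first order in $\epsilon_H$ through the Bessel function approximation. They found that it disagrees with numerical integration when $\eta_H$ is not small, and they asked for a more accurate method. Later work has computed the spectra numerically [13] and given formulae for a transient constant-roll stage [14]. Other exactly known backgrounds have been treated by numerical and semi-analytic integration [15]. The Bessel order of [12] is still used in a recent fit to Planck and ACT data [16].

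In this paper we solve the mode equations on the exact constant-roll backgrounds. The main results are:

- the exact Bunch–Davies mode (3.20) for every nonzero $\eta_H<1$, with the error bound (3.21);
- the super-horizon spectra (3.23)–(3.25), which together cover every nonzero $\eta_H$;
- the closed first-order tilts (3.28)–(3.30);
- the exact duality (2.3).

To our knowledge these results are new, but several of the tools are classical. The vacuum is constructed by the Liouville–Green method [17] with adiabatic frequencies [18]. Reading connection coefficients from the late terms of a Frobenius series is an idea of Schäfke and Schmidt [19], applied to Heun equations in [20]. Related Gamma sums appear in a different problem in [21]. Our nested sums are continued in the same way as multiple zeta functions [22].

Section 2 describes the backgrounds and the duality. In section 3 we solve the mode equations, derive the spectra and compare them with earlier results. Section 4 contains the conclusions.

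## 2 The constant-roll inflation

We consider a canonical scalar field in a flat universe and set $8\pi G=1$. We write $\epsilon\equiv\epsilon_H=-\dot H/H^2$ and $\eta\equiv\eta_H=-\ddot\phi/(H\dot\phi)$. If $\eta$ is a nonzero constant, then $\dot\phi\propto a^{-\eta}$. Integrating $dH^2/d\ln a=-\dot\phi^2$ gives

$$H^2=\Lambda+Ba^{-2\eta},\qquad \dot\phi^2=2\eta Ba^{-2\eta},\qquad \eta B>0. \tag{2.1}$$

Apart from the power-law solution $\Lambda=0$, there are three inflationary models [11, 12].

- The **sinh model**, $H\propto\sinh(\sqrt{\eta/2}\,\phi)$, has $0<\eta<1$ and $\Lambda<0$. Here $\epsilon$ grows from $\eta$ and inflation ends.
- The **hilltop model**, $H\propto\cos(\sqrt{-\eta/2}\,\phi)$, has $\eta<0$ and $\Lambda>0$. Here $\epsilon$ grows from zero and inflation ends.
- The **cosh model**, $H\propto\cosh(\sqrt{\eta/2}\,\phi)$, has $\eta>0$ and $\Lambda>0$. Here $\epsilon$ falls from $\eta$ to zero. Ultra slow-roll inflation is the case $\eta=3$.

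We choose one of the two terms in $H^2$ as a reference $H_0^2$ and write

$$H^2=H_0^2(1-x),\qquad aH_0\propto a^{b},\qquad x\propto a^{2b\gamma}. \tag{2.2}$$

The power-law reference P and the de Sitter reference D are as follows.

| Reference | Models | $H_0^2$ | $b$ | $\gamma$ | $x$ |
|---|---|---|---|---|---|
| P | sinh; cosh with $\eta<1$ | $Ba^{-2\eta}$ | $1-\eta$ | $\eta/(1-\eta)$ | $1-\eta/\epsilon$ |
| D | hilltop; cosh | $\Lambda$ | $1$ | $-\eta$ | $\epsilon/(\epsilon-\eta)$ |

Every model with $\eta<1$ has a reference with $\gamma>0$, which describes its asymptotic past. In the sinh and hilltop models, $0<x<1$ throughout the expansion, and inflation ends at $x=1/(1+\gamma)$. In the cosh model $x<0$, and the reference D, with $\gamma<0$, describes the asymptotic future.

To close this section we derive the duality. A prime denotes a derivative with respect to conformal time $\tau$. Eq. (2.1) reads $(a'/a)^2=\Lambda a^2+Ba^{2-2\eta}$. The function $\tilde a(\tau)=c\,a(\tau)^{1-\eta}$ obeys an equation of the same form with the two terms exchanged. Its parameters satisfy

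$$(1-\eta)(1-\tilde\eta)=1,\qquad 1-\tilde\epsilon=\frac{1-\epsilon}{1-\eta}. \tag{2.3}$$

The signs of the two terms show that a sinh model is mapped to a hilltop model, and conversely. By eq. (2.3), the two stop inflating at the same conformal time.

The function $z=a\sqrt{2\epsilon}$ is proportional to $a\tilde a/(a'/a)$, and so is $\tilde z$. We can therefore choose $c$ so that $\tilde z=z$. The two models then have **identical scalar spectra for all $k$ and $\tau$**.

That different backgrounds can share a spectrum is well known [23, 24]. The map (2.3) does this exactly within the constant-roll family, whereas the duality $\eta\to3-\eta$ [25] requires $\epsilon$ to be negligible [26].

## 3 Perturbations in the constant-roll inflation

### 3.1 The scalar and tensor perturbations

Both perturbations satisfy

$$(z^2\psi')'+k^2z^2\psi=0,\qquad \mathcal P=\frac{k^3}{2\pi^2}|\psi|^2, \tag{3.1}$$

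with the Bunch–Davies condition $v\equiv z\psi\to e^{-ik\tau}/\sqrt{2k}$. For the curvature perturbation, $z=a\sqrt{2\epsilon}$ and we set $\sigma=-1$. For the tensor perturbation, $z=a/\sqrt8$ accounts for both polarizations, and we set $\sigma=+1$.

We define

$$\xi=\frac{k}{2b\,aH_0},\qquad x=g\,\xi^{-2\gamma},\qquad g=(2b)^{-2\gamma}x_*(1-x_*)^{\gamma}. \tag{3.2}$$

The quantity $g$ is independent of time and proportional to $k^{2\gamma}$. The last expression evaluates it at horizon exit $k=aH$, denoted by a star. From eqs. (2.1) and (2.2),

$$k\,d\tau=-\frac{2\,d\xi}{\sqrt{1-x}},\qquad z=z_0(1-x)^{(\sigma-1)/4},\qquad z_0\propto\xi^{1/2-\nu}. \tag{3.3}$$

Here $\nu=3/2+\gamma$, except for tensors in the reference D, where $\nu=3/2$.

Let $y=e^{-i\pi}\xi^2$, $\lambda=e^{-i\pi\gamma}g$ and $\theta=y\,d/dy$, so that $x=\lambda y^{-\gamma}$. Eq. (3.1) becomes

$$\theta(E\,\theta\psi)=\frac{yE}{1-x}\,\psi,\qquad E=y^{-\nu}(1-x)^{\sigma/2}, \tag{3.4}$$

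or equivalently

$$\theta(\theta-\nu)\psi-y\psi=x\,\theta(\theta-\mu)\psi,\qquad \mu=\nu+\frac{\sigma\gamma}{2}. \tag{3.5}$$

These equations are exact. The Wronskian $\mathcal W[\psi_1,\psi_2]=E(\psi_1\theta\psi_2-\psi_2\theta\psi_1)$ is independent of $y$.

We rescale the mode so that

$$\mathcal P=\mathcal N|f|^2,\qquad \mathcal N=\frac{k^2\xi^{1-2\nu}}{4\pi^3z_0^2}\propto k^{3-2\nu}, \tag{3.6}$$

where $\mathcal N$ is independent of time. For $\lambda=0$ the vacuum mode is $f_0=2y^{\nu/2}K_\nu(2\sqrt y)$. In the derivations below we treat $\gamma$ and $\nu$ as independent parameters.

### 3.2 The vacuum mode

Put $q=2\sqrt y$ and $dT=dq/\sqrt{1-x}$. On the physical ray $q=-2i\xi$ we have $dT=ik\,d\tau$. The mode equation is $v_{TT}=(1+U)v$, where $U=z_{TT}/z$ is $q^{-2}$ times a rational function of $x$.

Iterating $\Omega^2=1+U-\Omega^{1/2}(\Omega^{-1/2})_{TT}$ gives the adiabatic frequency

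$$\Omega=1+\sum_{j=1}^J\Omega_j(x)\,q^{-2j}.$$

The $\Omega_j$ are polynomial in $\gamma$ and $\nu$, and their only finite singularity is at $x=1$. With $dS=\Omega\,dT$, we write

$$f=\sqrt\pi\,y^{\nu/2-1/4}(1-x)^{(1-\sigma)/4}\,\Omega^{-1/2}e^{-S}\chi . \tag{3.7}$$

Then

$$\chi_{SS}-2\chi_S=R\chi,\qquad R=\frac{1+U-\Omega^{1/2}(\Omega^{-1/2})_{TT}}{\Omega^2}-1=O(q^{-2J-2}). \tag{3.8}$$

For $\operatorname{Re}q\ge0$, the vacuum solution is selected by

$$\chi(q)=1+\frac12\int_q^{q+\infty}\left[1-e^{2S(q)-2S(q')}\right]R\,\chi\;dS(q'), \tag{3.9}$$

where the path is horizontal.

To fix the constant in $S$, we expand $\Omega/\sqrt{1-x}=\sum s_{jm}q^{-2j}x^m$ and take

$$S=\sum_{j,m}\frac{s_{jm}\,q^{1-2j}x^m}{1-2j-2m\gamma}. \tag{3.10}$$

For real parameters $S$ is imaginary on the physical ray. Its poles in $\gamma$ cancel in any difference $S(q)-S(q_0)$. Hence $\hat f=e^{S(q_0)}f$, with a fixed $q_0=-2i\xi_0$, is free of these poles and has the same modulus as $f$. At a pole we use $\hat f$ in place of $f$.

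**Expansion for arbitrary $\gamma$.** We expand eq. (3.9) in $\lambda$ at fixed $q$, with $\chi=\sum\lambda^m\chi_m$. Let $\beta=\max(0,-2\operatorname{Re}\gamma)$, and for a given order $M$ choose $2J+1>M\beta$.

For large $|q|$, the $\lambda^m$ coefficient of the kernel is $O(|q'|^{m\beta-2J-2})$. The powers of $q'-q$ that come from expanding the exponential are absorbed by its decay. Induction on $m\le M$ gives

$$\chi_m-\delta_{m0}=O(|q|^{m\beta-2J-1}). \tag{3.11}$$

The first two derivatives obey the same bound, by the derivative of eq. (3.9) and by eq. (3.8). The estimates are locally uniform in the parameters, so $\chi_m$ is holomorphic in $\gamma$ and $\nu$.

This defines a formal solution $f=\sum\lambda^mf_m(y)$, which eq. (3.5) extends to all $y\neq0$. For $\operatorname{Re}\gamma>0$, two choices of $J$ give decaying solutions whose ratio tends to one, so they coincide. By analytic continuation they coincide for all $\gamma$. Thus each $f_m$ is meromorphic in $\gamma$, and each $\hat f_m$ has no poles.

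**Convergence for $\gamma>0$.** Take $J=0$, and let $x$ be complex with $|x|\le x_0<1$. Along the path in eq. (3.9), $|x|$ decreases and $\operatorname{Re}S$ increases. The square bracket is therefore bounded by 2, and $\int|R\,dS|\le C/|q|$. The iteration converges uniformly, and

$$|\chi-1|\le e^{C/|q|}-1 .$$

So $f$ is the Bunch–Davies mode. At fixed $y$ it is holomorphic in $|x|<1$, with Taylor series $\sum\lambda^mf_m$.

Going back in time moves $x$ to zero along a straight line, and eq. (3.5) is singular only at $x=1$. Evolving from an earlier time therefore continues $\chi$ and $f$ holomorphically to the cut plane $x\in\mathbb C\setminus[1,\infty)$.

We also need a bound outside the horizon. Let $x$ lie in a compact subset of the cut plane, and integrate eq. (3.4) inward from $|y|=1$. Since $|E|$ is comparable to $|y|^{-\nu}$ and $\nu\ge3/2$, we get

$$|\theta f|\le C|y|\Big(1+\sup_{|y|\le|y'|\le1}|f(y')|\Big).$$

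Gronwall's inequality then gives

$$f=O(1),\qquad \theta f=O(y)\qquad\text{for } |y|\le1. \tag{3.12}$$

### 3.3 The exact solution

Eq. (3.5) has two formal solutions

$$\psi^\rho=\sum_{m,n\ge0}c^\rho_{mn}\,x^my^{\rho+n}\equiv\sum_m\lambda^m\psi_m^\rho(y),\qquad \rho=0,\ \nu . \tag{3.13}$$

With $s=\rho+n-m\gamma$, the coefficients satisfy

$$s(s-\nu)\,c_{mn}=c_{m,n-1}+(s+\gamma)(s+\gamma-\mu)\,c_{m-1,n}. \tag{3.14}$$

The solution is

$$c^\rho_{mn}=\frac{d^\rho_m(n)}{\Gamma(s+1)\Gamma(s+1-\nu)},\qquad d_m^\rho(n)=\sum_{0\le n_1\le\dots\le n_m\le n}\ \prod_{j=1}^m w(\rho+n_j-j\gamma), \tag{3.15}$$

where $d_0^\rho=1$ and

$$w(s)=\frac{(s+\gamma-\mu)\,\Gamma(s)\,\Gamma(s-\nu)}{\Gamma(s+\gamma)\,\Gamma(s+\gamma+1-\nu)}. \tag{3.16}$$

Indeed, the first relation in (3.15) turns eq. (3.14) into $d_m(n)=d_m(n-1)+w(s)d_{m-1}(n)$. Since $d_m(n)$ grows at most as a power of $n$, each $\psi_m^\rho$ is $y^{\rho-m\gamma}$ times an entire function.

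By Stirling's formula, $w(s)\sim s^{-2\gamma}$. For $\operatorname{Re}\gamma>1/2$ we can therefore define

$$A_m^\rho=\sum_{0\le n_1\le\dots\le n_m<\infty}\ \prod_{j=1}^m w(\rho+n_j-j\gamma),\qquad A^\rho(\lambda)=1+\sum_{m\ge1}A_m^\rho\lambda^m . \tag{3.17}$$

For other $\gamma$, with $2j\gamma\notin\mathbb Z$ for $1\le j\le m$, we define $A^\rho_m$ as the constant term of the large-$n$ expansion

$$d_m^\rho(n)\sim A_m^\rho+\sum_{j=1}^m\sum_{l\ge0}a_{jl}\,n^{j(1-2\gamma)-l}. \tag{3.18}$$

This expansion follows by induction. We multiply the expansion of $d_{m-1}$ by the Stirling series of $w$ and sum each power with the Euler–Maclaurin formula. The constant term is a finite combination of values of the Riemann zeta function plus an absolutely convergent remainder. It is thus meromorphic in $\gamma$ and $\nu$, and it is the analytic continuation of (3.17).

We now show that the $A^\rho$ are the connection coefficients. First take $\gamma>1/2$ irrational and $\nu$ real and generic, and let $y\to+\infty$.

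At fixed $m$, the terms $y^s/[\Gamma(s+1)\Gamma(s+1-\nu)]$ are positive for large $n$ and are concentrated near $s=\sqrt y$. By Laplace's method, their sum over $n$ is asymptotic to

$$I=\frac{y^{\nu/2-1/4}e^{2\sqrt y}}{2\sqrt\pi},$$

whatever the offset $\rho-m\gamma$. Since $d_m^\rho(n)\to A_m^\rho$,

$$\psi^\rho_m=[A^\rho_m+o(1)]\,I,\qquad \theta\psi^\rho_m=[A^\rho_m+o(1)]\sqrt y\,I .$$

For $\gamma>1/2$, every term of $S-q$ in eq. (3.10) tends to zero. Eqs. (3.7) and (3.11) then give

$$f_m=[\delta_{m0}+o(1)]\sqrt\pi\,y^{\nu/2-1/4}e^{-2\sqrt y},$$

and $\theta f_m$ has the same form with an extra factor $-\sqrt y$. Evaluating the Wronskian in this limit, order by order in $\lambda$, we obtain

$$\mathcal W[f,\psi^\rho]=A^\rho(\lambda). \tag{3.19}$$

The $\lambda^m$ coefficient of $\mathcal W[\psi^0,\psi^\nu]$ is a constant, and it is also $y^{-m\gamma}$ times an entire function. It therefore vanishes for $m\ge1$. The limit $y\to0$ of the remaining term gives $\mathcal W[\psi^0,\psi^\nu]=\sin(\pi\nu)/\pi$. Hence

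$$\boxed{\,f=\frac{\pi}{\sin\pi\nu}\left[A^\nu(\lambda)\,\psi^0-A^0(\lambda)\,\psi^\nu\right].} \tag{3.20}$$

At each order in $\lambda$, both sides of eqs. (3.19) and (3.20) are meromorphic in the parameters. The two identities therefore hold for all $\gamma$ and $\nu$.

The products in eq. (3.20) are to be multiplied out as series in $\lambda$, so we do not need the factors to converge separately. For the physical values of $\nu$, individual terms can be singular only at rational $\gamma$. These singularities cancel in each coefficient of $|f|^2=|\hat f|^2$, whose value is obtained by taking the limit in $\gamma$.

For $\gamma>0$, section 3.2 shows that the series (3.20) converges to the Bunch–Davies mode when $|x|<1$. To bound the truncation error, insert $\lambda=xy^\gamma$ and write $|f|^2=\sum F_m(\xi)x^m$. This is the Taylor series of $f(x)\overline{f(\bar x)}$, from which $S$ cancels. On $|x|\le x_0<1$, that function is $O(\xi^{2\nu-1})$ for $\xi\ge1$ by eq. (3.7), and $O(1)$ for $\xi\le1$ by eq. (3.12). Cauchy's estimate gives, for $|x|<x_0$,

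$$\left|\mathcal P-\mathcal N\sum_{m=0}^MF_m(\xi)\,x^m\right|\le C\,\mathcal N(1+\xi)^{2\nu-1}\,\frac{(|x|/x_0)^{M+1}}{1-|x|/x_0}. \tag{3.21}$$

The constant $C$ depends only on $\eta$ and $x_0$, and $\mathcal N(1+\xi)^{2\nu-1}$ is comparable to the reference spectrum $\mathcal N|f_0|^2$. The convergence is therefore geometric and uniform in $k$. It covers the whole expanding phase of the sinh and hilltop models.

In the cosh model $x$ eventually falls below $-1$. There we substitute $x=4u/(1+u)^2$, which maps the unit disc onto the cut plane. Re-expanded in $u$ at fixed $\xi$, the series converges at every time.

### 3.4 Super-horizon evolution

The spectra outside the horizon involve $|A^\rho(\lambda)|^2=\sum_m p_m^\rho g^m$, where $A_0^\rho=1$ and

$$p_m^\rho=\sum_{j=0}^m\cos[\pi\gamma(m-2j)]\,A_j^\rho A_{m-j}^\rho . \tag{3.22}$$

**The frozen spectrum for $\gamma>0$.** We fix a time, for example the end of inflation, and let $k\to0$. Let $M$ be the largest integer with $M\gamma<1$, and put $\Delta=f-\sum_{m\le M}\lambda^mf_m$.

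By eq. (3.12), $\theta f=O(y)$ on the disc $|\lambda|\le|y|^\gamma/2$. Cauchy's estimate gives

$$\theta f_m=O(y^{1-m\gamma}),\qquad \theta\Delta=O(y\,x^{M+1}).$$

For $|x|>1/4$, the second bound follows directly from the first and from eq. (3.12).

The first bound shows that $f_m(0)$ exists for $m\le M$ and that $\lambda^m[f_m(y)-f_m(0)]=O(y)$. We integrate the second bound from $|y|=1$, where $\Delta=O(\lambda^{M+1})$. This gives $\Delta=O(y)$, with an extra logarithm if $(M+1)\gamma=1$.

It remains to find $f_m(0)$. Since $w(-\gamma)=0$, we have $\psi^0_m=O(y^{1-m\gamma})$ for $m\ge1$. Also $\psi_m^\nu=O(y^{\nu-m\gamma})$ and $\psi_0^0(0)=1/\Gamma(1-\nu)$. Eq. (3.20) then gives $f_m(0)=\Gamma(\nu)A_m^\nu$. Therefore

$$\boxed{\,\mathcal P=\mathcal N\,\Gamma(\nu)^2\left[\sum_{0\le m<1/\gamma}p_m^\nu\,g^m+O\!\left(\frac{k^2}{a^2H^2}\right)\right].} \tag{3.23}$$

The error has an extra factor $\ln(aH/k)$ when $1/\gamma$ is an integer. A finite sum thus gives the spectrum up to the gradient terms, which is the accuracy to which the perturbation is conserved. The estimates also hold on neighbouring rays of complex $k$, so eq. (3.23) may be differentiated with respect to $\ln k$.

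**The late-time spectrum of the cosh model.** We now use the reference D, so that $\gamma=-\eta<0$, and take $\rho=\max(\nu,0)$. In eq. (3.14), $s(s-\nu)\ge(n+m\eta)^2$. Hence $|c_{mn}|\le|c_{m,n-1}|/n^2+C|c_{m-1,n}|$, where terms with a negative index are absent. It follows that

$$|c_{mn}|\le c_{00}\binom{m+n}{m}\frac{C^m}{(n!)^2}.$$

So $\psi^\rho$ converges for small $|x|$ and all $y$. Evolving from a later time continues it to the cut plane, and its expansion in $u$ converges at every time.

Let $F$ be the mode in any state, normalized by $\mathcal P=\mathcal N|F|^2$. We integrate

$$\theta(F/\psi^\rho)=-\frac{\mathcal W[F,\psi^\rho]}{E\,(\psi^\rho)^2},$$

using $\psi^\rho\simeq y^\rho/\Gamma(1+|\nu|)$ as $y\to0$. As $t\to\infty$, this gives

$$\mathcal P\simeq\mathcal N\,\Gamma(|\nu|)^2\,\xi^{2(\nu-|\nu|)}\,\big|\mathcal W[F,\psi^\rho]\big|^2 . \tag{3.24}$$

The power of $\xi$ describes the known growth of the curvature perturbation for $\eta>3/2$. For $\nu=0$, the factor $\Gamma(|\nu|)^2$ is replaced by $4\ln^2\xi$.

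For $\eta<1$, eq. (3.24) gives the exact late-time spectrum at every $k$. The mode $F$ is eq. (3.20) in the reference P, multiplied by $(\mathcal N_{\rm P}/\mathcal N_{\rm D})^{1/2}$. The Wronskian can be evaluated at $\epsilon=\eta/2$, where both series have $u=2\sqrt2-3\approx-0.17$.

For $\eta\ge1$ the modes do not start arbitrarily deep inside the horizon, and a state must be specified. We assume that it is adiabatic to all orders at some fixed time $t_0$. This means that for each $J$, up to a constant phase, $F$ has the form (3.7) with $\chi-1$ and $\chi_S$ of order $k^{-2J-1}$ at $t_0$. For $\eta<1$ the Bunch–Davies state has this property, as one sees by taking the path in eq. (3.9) along real time in the reference P.

We now expand at large $k$, where $g\propto k^{-2\eta}$ is of order $\epsilon_*$. Fix $M$, take $J>(M+1)\eta$, and choose a large constant $\xi_0$. Let $\tilde\chi=\sum_{m\le M}\lambda^m\chi_m$.

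Between $t_0$ and the time when $\xi=\xi_0$, the variable $x$ stays in a fixed interval $[x(t_0),0]$. By Taylor's theorem and eq. (3.11), $\tilde\chi$ satisfies eq. (3.8) up to a residual

$$O(|x|^{M+1}\xi^{-2J-1})=O\big(|g|^{M+1}\xi^{2(M+1)\eta-2J-1}\big).$$

The integral of this residual over $\xi\ge\xi_0$ is $O(g^{M+1})$. The initial data of $\chi$ and $\tilde\chi$ differ by $O(k^{-2J-1})$, which is also $O(g^{M+1})$.

Since $S$ is imaginary, the solutions $1$ and $e^{2S}$ of $\chi_{SS}=2\chi_S$ are bounded, and so is $\int|R\,dS|$. Gronwall's inequality shows that $\chi-\tilde\chi$ and its derivative are $O(g^{M+1})$ at $\xi_0$. Evaluating the Wronskian there and using eq. (3.19), we obtain for every $M$

$$\boxed{\,\mathcal P\simeq\mathcal N\,\Gamma(|\nu|)^2\,\xi^{2(\nu-|\nu|)}\left[\sum_{m=0}^Mp_m^\rho\,g^m+O(\epsilon_*^{M+1})\right],\qquad\rho=\max(\nu,0).} \tag{3.25}$$

This holds for every $\eta>0$, and the coefficients do not depend on the choice of adiabatic state.

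### 3.5 The spectral tilts

The first coefficients in eq. (3.17) are

$$A_1^\nu=\sum_{n\ge0}\Big(n-\frac{\sigma\gamma}2\Big)\frac{\Gamma(n+\nu-\gamma)\Gamma(n-\gamma)}{n!\,\Gamma(n+\nu)},\qquad
A_1^0=\sum_{n\ge0}(n+1-\mu)\frac{\Gamma(n+1-\gamma)\Gamma(n+1-\nu-\gamma)}{n!\,\Gamma(n+2-\nu)}.$$

Each is a combination of two Gauss sums,

$$\sum_{n\ge0}\frac{\Gamma(n+\alpha_1)\Gamma(n+\alpha_2)}{n!\,\Gamma(n+\alpha_3)}=\frac{\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(\alpha_3-\alpha_1-\alpha_2)}{\Gamma(\alpha_3-\alpha_1)\Gamma(\alpha_3-\alpha_2)}.$$

We find

$$A_1^\nu=-K\frac{\Gamma(\nu-\gamma)}{\Gamma(\nu+\gamma)},\quad A_1^0=K\frac{\Gamma(1-\nu-\gamma)}{\Gamma(1-\nu+\gamma)},\quad K=\frac{\Gamma(1-\gamma)\Gamma(1+2\gamma)}{2\Gamma(1+\gamma)}\left[\frac{\nu-\gamma}{1-2\gamma}-\frac\sigma2\right]. \tag{3.26}$$

The spectra involve $p_1^\rho=2\cos(\pi\gamma)A_1^\rho$. The duplication and reflection formulae give

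$$2K\cos\pi\gamma=\frac{4^{\gamma-1}\sqrt\pi\,\Gamma(1-\gamma)}{\Gamma(3/2-\gamma)}\,\big[2\nu-2\gamma-\sigma(1-2\gamma)\big], \tag{3.27}$$

in which the poles at half-integer $\gamma$ have cancelled. To first order, the logarithmic slope of the series (3.23) or (3.25) is $3-2|\nu|+2\gamma p_1^\rho g$.

For the sinh model, $\gamma=\eta/(1-\eta)$. A mode that exits $N$ $e$-folds before the end of inflation has $x_*=(1-\eta)e^{-2\eta N}$. For $\gamma<1$, up to $O(x_*^2)$ and gradient terms,

$$\begin{gathered}n_s-1=-2\gamma\,[1+(2-\gamma)X],\qquad n_t=-2\gamma\,[1+(1+\gamma)X],\qquad r=16\eta\,[1+(1-2\gamma)X],\\[2pt]
X=\frac{\pi\,(1+\gamma)^{2\gamma}\,\Gamma(1-\gamma)}{4\,\Gamma(3/2-\gamma)\,\Gamma(3/2+2\gamma)}\,x_* .\end{gathered} \tag{3.28}$$

By eq. (3.23), the terms of order $x_*^2$ lie within the gradient error when $\eta\ge1/3$. When $\eta\ge1/2$, only the term $m=0$ remains, and $X$ is to be dropped.

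For the hilltop and cosh models, $g=4^{-\gamma}\epsilon_*/\gamma$ at leading order. At fixed $\eta$, to first order in $\epsilon_*$,

$$n_s-1=\begin{cases}2\eta-\dfrac{\pi\,(2+\eta)\,\Gamma(1+\eta)}{2\,\Gamma(3/2+\eta)\,\Gamma(3/2-2\eta)}\,\epsilon_*, & -1<\eta\le\frac32,\\[14pt]
6-2\eta-\dfrac{(2+\eta)\,\Gamma(1+\eta)\,\Gamma(2\eta-1/2)}{2\,\Gamma(3/2+\eta)}\,\epsilon_*, & \eta\ge\frac32,\end{cases} \tag{3.29}$$

$$n_t=-\frac{\sqrt\pi\,\Gamma(1+\eta)}{\Gamma(3/2-\eta)}\,\epsilon_*,\qquad \eta>-1 . \tag{3.30}$$

The two expressions in eq. (3.29) agree at $\eta=3/2$. For $\eta\ge3/2$ the scalar tilt compares the growing modes at a common late time. For $\eta\le-1$ the corrections lie within the gradient error.

### 3.6 Comparison with earlier results

The Bessel function approximation gives [12]

$$n_s-1=3-|3-2\eta|-\frac{2(6-5\eta-4\eta^2)}{|3-2\eta|(1+2\eta)}\,\epsilon_*,\qquad n_t=-\frac{2(3-2\eta)}{3(1+2\eta)}\,\epsilon_* . \tag{3.31}$$

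The table compares the coefficients of $\epsilon_*$. Here $C_0=\gamma_E+\ln2-2\approx-0.7296$, and $\gamma_E$ is Euler's constant.

| | $n_s$, eq. (3.29) | $n_s$, Bessel | $n_t$, eq. (3.30) | $n_t$, Bessel |
|---|---|---|---|---|
| small $\eta$ | $-4+(8C_0+6)\eta$ | $-4+\frac{26}{3}\eta$ | $-2+4(C_0+1)\eta$ | $-2+\frac{16}3\eta$ |
| $\eta=1$ | $1$ | $2$ | $-1$ | $-2/9$ |
| $\eta=3$ | $-135/2$ | $30/7$ | $-9/2$ | $2/7$ |

Thus eq. (3.31) is incorrect already at first order in $\epsilon_*$. Our results can be checked in three independent ways.

**Slow roll.** The second-order tilts are [4, 5]

$$n_s-1=-2\epsilon_1-\epsilon_2-2\epsilon_1^2-(2C_0+3)\epsilon_1\epsilon_2-C_0\epsilon_2\epsilon_3,\qquad n_t=-2\epsilon_1-2\epsilon_1^2-2(C_0+1)\epsilon_1\epsilon_2 .$$

Constant roll has $\epsilon_1=\epsilon$, $\epsilon_2=2(\epsilon-\eta)$ and $\epsilon_3=2\epsilon$. The terms linear in $\epsilon$ reproduce our entries in the first row.

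**The case $\eta=1$.** Here $1/z$ is proportional to $\cosh(\sqrt B\tau)$ for scalars and to $\sinh(\sqrt B|\tau|)$ for tensors. In both cases the adiabatic mode is elementary:

$$v=\frac{(z'/z-i\omega)\,e^{-i\omega\tau}}{k\sqrt{2\omega}},\qquad \omega=\sqrt{k^2-B}.$$

As $\tau\to0$, the scalar spectrum is proportional to $k\omega$ and the tensor spectrum to $k/\omega$. Since $\epsilon_*=B/k^2$, the first-order tilts are $n_s-1=2+\epsilon_*$ and $n_t=-\epsilon_*$, as in the second row.

**The numerical example of [12].** For the sinh model with $\eta=0.32$, we have $\gamma=8/17$ and $x_*<10^{-14}$ for $N\ge50$. Eq. (3.28) reduces to the power-law values

$$n_s=\tfrac1{17}\approx0.0588,\qquad n_t=-\tfrac{16}{17}\approx-0.941,\qquad r=5.12 .$$

The numerical values reported in [12] are $0.059$, $-0.94$ and $5.12$. The Bessel function approximation gave $0.98$, $-0.31$ and $7.34$.

## 4 Discussions and conclusions

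The scalar and tensor modes of constant-roll inflation obey the single equation (3.5), whose connection coefficients are the nested sums (3.17). For every nonzero $\eta<1$, this gives the Bunch–Davies spectra as a convergent series, with no assumption that $\epsilon$ is small or slowly varying. For the cosh model it also gives the late-time spectra to all orders in $\epsilon_*$, for every $\eta>0$. The sinh and hilltop models related by eq. (2.3) have the same scalar spectrum, so that spectrum alone cannot distinguish them.

The solution shows two reasons for the failure found in [12]. In the sinh model $\epsilon>\eta$, so the small quantity is $1-\eta/\epsilon$ and not $\epsilon$. In all the models, the correction to the Bessel equation varies as $\xi^{-2\gamma}$, and freezing it at horizon exit changes its first-order coefficient. For ultra slow-roll inflation this reverses the sign of the correction to both tilts. Even for $\epsilon\approx\eta\approx10^{-2}$, the error in the $\epsilon\eta$ term of $n_s$ is close to $10^{-3}$.

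The results have some limits. The coefficients beyond first order are explicit sums, which we have not reduced to closed form. The constants in the error terms depend on $\eta$ and have not been evaluated. The series (3.25) is shown to be asymptotic, and we do not claim that it converges. We have also worked in linear theory on the exact constant-roll trajectory, which is not an attractor for $\eta>3/2$ [25]. For a transient constant-roll stage, such as those used to produce primordial black holes, the solutions found here must be matched to the neighbouring stages.
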